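\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eop}{\hfill$\blacksquare$}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Loops and stability in network traffic flow: Necessary and sufficient conditions for the kinematic wave model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kinematic wave model of a road network can oscillate forever under constant demands. From Poincar\'e maps of special networks, it has been argued that this requires a ring of alternating diverges and merges, called a $(DM)^n$ network. Here we determine which networks with fixed turning proportions can oscillate and which stationary states are stable. We first prove that, in any network, every connected component of links with persistently fluctuating flows contains a loop, that is, an undirected cycle. Without loops, every solution converges to a stationary state, for arbitrary demands, initial conditions, unimodal fundamental diagrams, and junction sizes. We then treat all networks of merges and diverges. For almost all parameters, a stationary state without gridlock is asymptotically stable if the spectral radius of an explicit nonnegative matrix is below one, and is unstable otherwise. Finally, we construct periodic solutions on every network with a loop. Thus traffic converges for all parameters if and only if the network has no loop. In particular, a $(DM)^n$ structure is not necessary for oscillations: a beltway can sustain stop-and-go waves by itself. All results concern entropy solutions of the partial differential equations, not a reduced map.
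\end{abstract}

\section{Introduction}

Static network analysis presumes that traffic becomes stationary when demands are constant. In the kinematic wave model, stationary states always exist \cite{jin2012,jin2015}, but traffic need not approach them. Periodic oscillations arise in a diverge-merge (DM) network with two intermediate links \cite{jin2009}, and a congested beltway can decay to gridlock \cite{daganzo1996}. Jin \cite{jin2013} explained both phenomena with Poincar\'e maps that follow a wave around a closed path. He concluded, without a general proof, that $(DM)^n$ networks are the necessary and sufficient structures for network-induced unstable traffic. This raises two questions about general networks: which of them can sustain oscillations, and which of their stationary states are stable?

Later studies gave partial answers. In \cite{jin2015ltm}, the map for the DM network was derived from the link transmission model. In \cite{jin2017}, stability in general networks was studied through a discrete map in critical demand levels, which omits wave travel times. Global results are available for cell models. Convergence on a single freeway was proved in \cite{gomes}. For compartmental models on polytrees, Coogan and Arcak proved uniqueness of equilibrium flows \cite{coogan2015} and global stability \cite{coogan2016}. Recently, Lyapunov certificates and counterexamples for the return to free flow were reported in \cite{senge}. These results do not transfer to kinematic waves, since compartmental models damp the very oscillations in question. For example, the link queue model is stable on DM networks for which the kinematic wave model is not \cite{jinlqm}.

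In this study we answer both questions for the kinematic wave model itself.
\begin{enumerate}
\item In any network, persistent fluctuations must involve all links of a loop. Without loops, every solution converges, even when the network is overloaded (Theorem \ref{thm:global}). Conversely, every network with a loop can oscillate (Theorem \ref{thm:class}). This confirms the idea of circular information propagation in \cite{jin2013}, but disproves the necessity of $(DM)^n$ structures.
\item In any network of merges and diverges, for almost all parameters, the stability of a stationary state without gridlock is decided by one spectral radius (Theorem \ref{thm:local}).
\end{enumerate}

The first result combines entropy inequalities with an induction modeled on progressive filling for max-min fair rates \cite{bertsekas}. The second is related to boundary control of hyperbolic systems. There, Li's condition on absolute reflection coefficients \cite{li} is sufficient for nonlinear stability in $C^1$. The weaker Hale--Silkowski condition \cite{hale} characterizes linear stability for rationally independent delays, but it does not imply nonlinear stability in $C^1$ \cite{coron}. We show that merges and diverges have a sign structure for which the two conditions coincide.

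Section 2 states the model. Section 3 proves global convergence, and Section 4 the stability criterion. Section 5 constructs oscillations and classifies networks, and Section 6 discusses the scope of the results.

\section{The kinematic wave model and its stationary states}

A network is a finite directed graph in which each link joins two different nodes. An origin has a single link, which is outgoing, and a destination has a single link, which is incoming. The other nodes are junctions. Every link lies on a directed walk from an origin to a destination. A junction with one outgoing link is a merge, and one with one incoming link is a diverge. A {\em loop} is a cycle of the underlying undirected graph; two links joining the same nodes count as a loop.

\subsection{The kinematic wave model}

Link $a$ has length $X_a$, jam density $K_a$, and a Lipschitz fundamental diagram $Q_a$. The diagram vanishes at $0$ and $K_a$, increases strictly to the capacity $C_a$ at the critical density $k_{a,c}$, and then decreases strictly. Demand and supply are $D_a(k)=Q_a(\min\{k,k_{a,c}\})$ and $S_a(k)=Q_a(\max\{k,k_{a,c}\})$. We drop the subscript when only one link is involved.

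The density $k(x,t)\in[0,K]$ is continuous in $t$ with values in $L^1$ and is an entropy solution of $\partial_tk+\partial_xQ(k)=0$. That is, for every $\kappa\in[0,K]$,
\begin{subequations}\label{entropy}
\begin{align}
\partial_t(\kappa-k)_++\partial_x\big[\one_{k<\kappa}(Q(\kappa)-Q(k))\big]&\le0,\label{ent-}\\
\partial_t(k-\kappa)_++\partial_x\big[\one_{k>\kappa}(Q(k)-Q(\kappa))\big]&\le0.\label{ent+}
\end{align}
\end{subequations}
We require strong traces at both ends; this is automatic, since $Q$ is constant on no interval \cite{panov}. The in-flux and out-flux are $u(t)=Q(k(0^+,t))$ and $v(t)=Q(k(X^-,t))$. At time $t$ a link is
\begin{itemize}
\item {\em queued} if $k(X^-,t)>k_c$, i.e., if its out-flux is below its demand;
\item {\em full} if $k(0^+,t)\ge k_c$, i.e., if its in-flux equals its supply.
\end{itemize}

Origins have constant demands $\delta_a\ge0$, and destinations constant supplies $\sigma_a\ge0$. Junctions have constant turning proportions $\xi_{ab}\ge0$, with $\sum_b\xi_{ab}=1$, and merging priorities $\beta_a>0$. A {\em solution} satisfies the following conditions for almost every $t$.
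\begin{description}
\item[(B)] On an origin link, $u_a\le\delta_a$, with equality unless the link is full. On a destination link, $v_a\le\sigma_a$, with equality if the link is queued.
\item[(J1)] At a junction, $u_b=\sum_a\xi_{ab}v_a$ for each outgoing link $b$.
\item[(J2)] If an incoming link $a$ is queued, then there is a full outgoing link $b$ with $\xi_{ab}>0$ such that $v_a/\beta_a\ge v_c/\beta_c$ for all incoming links $c$ with $\xi_{cb}>0$.
\end{description}
Condition (B) says that a boundary flux is the minimum of demand and supply. Conditions (J1) and (J2) hold for the priority merge and the first-in-first-out diverge of \cite{daganzo1995,jin2013}. With $\beta_a=C_a$, they also hold for the general node model of \cite{tampere}. Our convergence and stability results apply to every solution, and our counterexamples are constructed directly, so no existence or uniqueness theorem is assumed.

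\subsection{Stationary states}

A stationary state is a solution $k^*$ that does not depend on time. Its flow-rate $q_a$ is constant on each link, and by (\ref{entropy}) its density can only jump upward. As in \cite{jin2012}, each link is therefore of one of four types:
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Type & Flow-rate & Full & Queued\\\hline
strictly under-critical (SUC) & $q_a<C_a$ & no & no\\
strictly over-critical (SOC) & $q_a<C_a$ & yes & yes\\
critical (C) & $q_a=C_a$ & yes & no\\
zero-speed shock (ZS) & $q_a<C_a$ & no & yes\\\hline
\end{tabular}
\end{center}
We call $k^*$ {\em stable} if solutions that start sufficiently close to it in $L^\infty$ remain arbitrarily close, and {\em unstable} otherwise. It is {\em asymptotically stable} if it is stable and such solutions also converge to it in $L^\infty$.

\section{Global convergence in the absence of loops}

Consider a solution for $t\ge0$. We say that link $a$ {\em settles} at $q_a$ if its error
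\[
\mathcal E_a=\int_0^\infty\big(|u_a(t)-q_a|+|v_a(t)-q_a|\big)\,dt
\]
is finite. Waves can return to a junction even without loops, since a link can store a queue and later release it. We will see, however, that shortfalls of flow below suitable targets are never reflected.

\subsection{Propagation of deficits}

\begin{lemma}\label{lem:link}
Let $z\le C$ and $T>0$. For almost every $x$, and also at both ends of the link,
\begin{subequations}\label{deficit}
\begin{align}
\int_0^T\big(z-D(k(x,t))\big)_+dt&\le KX+\int_0^T(z-u)_+\one_{\rm not\ full}\,dt,\label{defD}\\
\int_0^T\big(z-S(k(x,t))\big)_+dt&\le KX+\int_0^T(z-v)_+\one_{\rm queued}\,dt.\label{defS}
\end{align}
\end{subequations}
\end{lemma}
{\em Proof}. The case $z\le0$ is trivial. Otherwise take $\kappa\le k_c$ with $Q(\kappa)=z$. The flux in (\ref{ent-}) is $(z-D(k))_+$, and integration over $(0,x)\times(0,T)$ gives (\ref{defD}). For $\kappa\ge k_c$ with $Q(\kappa)=z$, the flux in (\ref{ent+}) is $-(z-S(k))_+$, and integration over $(x,X)\times(0,T)$ gives (\ref{defS}). \eop

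\medskip
Given a target $z_a\le C_a$, we split the deficit at the end of link $a$ at node $j$ into a part $f_{ja}$ {\em sent} by the node and a part $g_{ja}$ {\em received} by it:
\[
\begin{array}{lll}
f_{ja}=(z_a-u_a)_+\one_{\rm not\ full},& g_{ja}=(z_a-u_a)_+\one_{\rm full},&\text{if $a$ leaves $j$};\\[2pt]
f_{ja}=(z_a-v_a)_+\one_{\rm queued},& g_{ja}=(z_a-v_a)_+\one_{\rm not\ queued},&\text{if $a$ enters $j$}.
\end{array}
\]
If $a$ joins $i$ and $j$, in either direction, Lemma \ref{lem:link} says that
\begin{equation}\label{transmit}
\int_0^Tg_{ja}\,dt\le K_aX_a+\int_0^Tf_{ia}\,dt.
\end{equation}

\subsection{Settling of links}

In this subsection, $M$ denotes constants that depend only on the graph, the turning proportions, and the priorities.

\begin{lemma}\label{lem:settle}
Let $U$ be a nonempty set of links without a loop. Suppose that every link $c\notin U$ sharing a junction with a link of $U$ settles at some $q_c$. Then some link of $U$ settles. This link and its flow-rate are determined by $U$, the $q_c$, and the parameters. Its error is at most $M(\sum_{a\in U}K_aX_a+\sum_c\mathcal E_c)$.
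\end{lemma}
{\em Proof}. Let $j$ be a junction that meets $U$. Let $e_j(t)$ be the sum of $|v_c-q_c|$ over its incoming links outside $U$ and of $|u_c-q_c|$ over its outgoing links outside $U$. This function is integrable. For each outgoing link $b$, put
\[
\alpha_b=\sum_{c\in U}\xi_{cb}\beta_c,\qquad r_b=\sum_{c\notin U}\xi_{cb}q_c,
\]
and call $b$ {\em fed} if $\alpha_b>0$. If $b$ is not fed, then $|u_b-r_b|\le e_j$.

{\em Step 1: choice of targets.} We seek targets $z_a$ for $a\in U$ and levels $\theta_j$ such that, at every such junction,
\begin{equation}\label{targets}
z_a=\beta_a\theta_j\ \ \text{for incoming }a\in U,\qquad z_b=\alpha_b\theta_j+r_b\ \ \text{for fed }b\in U.
\end{equation}
Let $s$ be a real parameter. In each tree of $U$, give one link the target $s$ and proceed outward. Each junction is reached through exactly one link. If that link occurs in (\ref{targets}), it determines $\theta_j$; otherwise put $\theta_j=s$. Then (\ref{targets}) determines the remaining targets at $j$, except on outgoing links that are not fed, which receive the target $s$. In this way all $z_a$ and $\theta_j$ become strictly increasing affine functions of $s$.

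Fix the largest $s$ for which
\begin{subequations}\label{bounds}
\begin{align}
&z_a\le C_a,\quad z_a\le\delta_a,\quad z_a\le\sigma_a&&\text{for }a\in U,\text{ where these are defined},\label{b1}\\
&z_b\le r_b&&\text{for }b\in U\text{ that leave a junction and are not fed},\label{b2}\\
&\alpha_b\theta_j+r_b\le q_b&&\text{for fed }b\notin U.\label{b3}
\end{align}
\end{subequations}
At least one of these is an equality. Targets are allowed to be negative.

{\em Step 2: junctions do not reflect deficits.} By (B) and (\ref{b1}), origins and destinations send no deficit. We claim that, for each junction $j$ and each link $a\in U$ at $j$,
\begin{equation}\label{noreflect}
f_{ja}\le M\Big(e_j+\sum_{b\in U,\ b\ne a}g_{jb}\Big).
\end{equation}
First let $a$ be incoming and queued, and take $b$ from (J2). Then $b$ is fed and full. By (J1) and (J2),
\[
u_b\le\alpha_bv_a/\beta_a+r_b+e_j.
\]
If $b\in U$, then $u_b\ge\alpha_b\theta_j+r_b-g_{jb}$ by (\ref{targets}). If $b\notin U$, then $u_b\ge\alpha_b\theta_j+r_b-e_j$ by (\ref{b3}). Since $z_a-v_a=\beta_a(\theta_j-v_a/\beta_a)$, in both cases
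\begin{equation}\label{incoming}
f_{ja}\le M\Big(e_j+\sum_{b\in U\ {\rm outgoing}}g_{jb}\Big).
\end{equation}
This is trivial when $a$ is not queued, so (\ref{noreflect}) holds for incoming links.

Next let $a$ be outgoing. If it is not fed, then $f_{ja}\le e_j$ by (\ref{b2}). If it is fed, then (J1) and (\ref{targets}) give
\[
(z_a-u_a)_+\le e_j+\sum_{c\in U\ {\rm incoming}}(f_{jc}+g_{jc}).
\]
We bound $f_{jc}$ by (\ref{incoming}). Whenever $f_{ja}>0$, link $a$ is not full, so the term $g_{ja}$ vanishes. This proves (\ref{noreflect}).

{\em Step 3: all deficits are integrable.} Suppose that some $f_{ja}$ is not integrable on $(0,\infty)$. Then $j$ is a junction. By (\ref{noreflect}) and (\ref{transmit}), there is a link $b\ne a$ in $U$, joining $j$ to a node $i$, such that $f_{ib}$ is not integrable. Repeating this gives an infinite walk in $U$ that never uses the same link twice in succession. This is impossible without a loop. Hence $(z_a-u_a)_+$ and $(z_a-v_a)_+$ are integrable for all $a\in U$.

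{\em Step 4: the binding constraint.} By conservation, $|\int_0^T(u_a-v_a)\,dt|\le K_aX_a$. Together with Step 3, this shows that $a$ settles at $z_a$ as soon as either $(u_a-z_a)_+$ or $(v_a-z_a)_+$ is integrable. If equality holds in (\ref{b1}) or (\ref{b2}), this follows from $u_a\le C_a$, $u_a\le\delta_a$, $v_a\le\sigma_a$, or $u_b\le r_b+e_j$, respectively. If equality holds in (\ref{b3}), then
\[
\Big|\sum_{a\in U}\xi_{ab}(v_a-z_a)\Big|\le e_j.
\]
The negative parts of the terms are integrable, hence so are the positive parts. Thus every $a\in U$ with $\xi_{ab}>0$ settles.

The targets and the binding constraint do not depend on the solution. The error bound follows by chaining the linear inequalities above, at most $|U|$ times in Step 3. \eop

\medskip
The next lemma passes from fluxes to densities. It is proved in Appendix A.

\begin{lemma}\label{lem:density}
If link $a$ settles, then $k_a(\cdot,t)$ converges in $L^1$ as $t\to\infty$. If all links settle, the limit is a stationary state.
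\end{lemma}

These lemmas give our first main result.

\begin{theorem}\label{thm:global}
(i) For every solution on any network, each connected component of the set of links that do not settle contains a loop.

(ii) If the network has no loop, every solution converges in $L^1$ to a stationary state. The limiting flow-rates $q_a$ do not depend on the initial conditions, and
\begin{equation}\label{total}
\sum_a\int_0^\infty\big(|u_a-q_a|+|v_a-q_a|\big)\,dt\le M\sum_aK_aX_a.
\end{equation}
\end{theorem}
{\em Proof}. A component without a loop would contradict Lemma \ref{lem:settle}. This proves (i). For (ii), start with $U$ equal to the set of all links, remove the link provided by Lemma \ref{lem:settle}, and repeat until $U$ is empty. This determines all $q_a$ from the parameters and gives (\ref{total}). Lemma \ref{lem:density} completes the proof. \eop

\medskip
Thus, without loops, the total fluctuation over all time is at most a fixed multiple of the number of vehicles that the network can hold. The factor $M$ does not depend on demands, supplies, lengths, or fundamental diagrams.

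\section{Stability of stationary states in networks of merges and diverges}

We now allow any number of loops. In this section each junction is a merge or a diverge, with any number of branches, and all $\xi_{ab}$, $\delta_a$, and $\sigma_a$ are positive. Each $Q_a$ is concave and is $C^2$ away from its critical density. This includes the triangular and Greenshields diagrams. ``Almost all parameters'' refers to Lebesgue measure in $(X,C,\delta,\sigma,\beta,\xi)$, with the graph and the shapes $Q_a/C_a$ fixed.

\subsection{The gain matrix}

We call a stationary state {\em regular} if all flow-rates are positive, no link is ZS, and the following conditions hold.
\begin{description}
\item[(R1)] A full origin link has $q_a<\delta_a$, and an unqueued destination link has $q_a<\sigma_a$.
\item[(R2)] A junction without a queued incoming link has no full outgoing link. Any other junction has exactly one full outgoing link, and $q_c/\beta_c<q_a/\beta_a$ whenever its incoming link $a$ is queued and its incoming link $c$ is not.
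\end{description}
The two lemmas of this subsection are proved in Appendix B.

\begin{lemma}\label{lem:persist}
For a regular state $k^*$ there are $\varepsilon_0,T_0,M>0$ with the following property. If a solution has $\|k(\cdot,t_0)-k^*\|_\infty\le\varepsilon\le\varepsilon_0$, then $\|k-k^*\|_\infty\le M\varepsilon$ on $[t_0,t_0+T_0]$. At almost all of these times, its queued links and full links are the same as those of $k^*$.
\end{lemma}

Small waves travel forward on SUC links and backward on SOC links. On such a link, let $y_a(t)$ be the perturbation of the flux at the end where waves start, and $\hat y_a(t)$ the perturbation at the end where they arrive. In the situation of Lemma \ref{lem:persist}, the node conditions are exactly linear:
\begin{equation}\label{linear}
y(t)=G\hat y(t)+r(t).
\end{equation}
Here $r$ is a linear function of the flux perturbations at the ends of the C links. The {\em gain matrix} $G$ is indexed by the SUC and SOC links. Its nonzero entries are as follows, where $\pi_a$ is $\beta_a$ divided by the total priority of the queued links at the merge.
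\begin{center}
\begin{tabular}{|l|l|l|c|}\hline
Junction & From (column) & To (row) & Gain\\\hline
without a queue & incoming $a$ & outgoing $b$ & $\xi_{ab}$\\\hline
diverge with a queue & full $b$ & incoming $a$ & $1/\xi_{ab}$\\
& full $b$ & other outgoing $b'$ & $\xi_{ab'}/\xi_{ab}$\\\hline
merge with a queue & outgoing $b$ & queued $a$ & $\pi_a$\\
& unqueued incoming $c$ & queued $a$ & $-\pi_a$\\\hline
\end{tabular}
\end{center}
Let $P$ be the matrix of absolute values of $G$, and $\rho(P)$ its spectral radius. The sign of an entry depends only on its column. Hence
\begin{equation}\label{sign}
G=PE,
\end{equation}
where $E$ is diagonal, with entry $-1$ for SUC links that enter a merge with a queue and $+1$ otherwise.

A stationary state is {\em gridlocked} if all links of some directed cycle are at jam density.

\begin{lemma}\label{lem:generic}
For almost all parameters, every stationary state that is not gridlocked is regular and has $\rho(P)\ne1$. Moreover, the travel times $\tau_a=X_a/|Q_a'(k_a^*)|$ of its SUC and SOC links are rationally independent.
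\end{lemma}

\subsection{A necessary and sufficient condition for stability}

On an SUC or SOC link, let $\ell$ be the distance in the direction of the waves, and let $w=Q(k)-q$. Near $k^*$, write $k-k^*=h(w)$ on an SUC link and $k^*-k=h(w)$ on an SOC link. Then (\ref{entropy}) says precisely that $w$ is an entropy solution of
\begin{equation}\label{transposed}
\partial_\ell w+\partial_th(w)=0,\qquad h'=1/|Q'|,
\end{equation}
with $\ell$ as the evolution variable. We use the local maximum principle for scalar conservation laws \cite{dafermos}: if $\tau'<Xh'(w)<\tau''$ for all values involved, then $\hat y(t)$ lies between the essential extrema of $y$ on $[t-\tau'',t-\tau']$, for almost every $t$.

\begin{theorem}\label{thm:local}
Let $k^*$ be a regular stationary state.

(i) If $\rho(P)<1$, then $k^*$ is asymptotically stable for all link lengths.

(ii) If $\rho(P)>1$ and the $\tau_a$ are rationally independent, then $k^*$ is unstable.

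Consequently, for almost all parameters, a stationary state that is not gridlocked is asymptotically stable if $\rho(P)<1$ and unstable otherwise.
\end{theorem}
{\em Proof}. The last statement follows from (i), (ii), and Lemma \ref{lem:generic}.

(i) As long as Lemma \ref{lem:persist} applies, a C link is full and not queued. For $\kappa>k_c$, the flux in (\ref{ent+}) then vanishes at its exit. By concavity, this flux is everywhere at most $-c(k-\kappa)_+$, where $c=(C-Q(\kappa))/(\kappa-k_c)>0$. Thus a bound $k\le\kappa$ persists once it holds. Integration over the region $x>X-ct$ shows that it does hold for $t\ge X/c$. The case $\kappa<k_c$ is symmetric. So the largest density perturbation $\varepsilon_C(t)$ on the C links does not increase, and it tends to zero if Lemma \ref{lem:persist} applies forever.

Choose a positive vector $p$ and $\nu\in(0,1)$ with $Pp\le\nu p$. Choose $M_0>0$ such that $|r(t)|\le M_0\varepsilon_C(t_0)p$ for $t\ge t_0$, where absolute values and inequalities are componentwise. Put
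\[
W(t)=\max_a\frac{\|w_a(\cdot,t)\|_\infty}{p_a},\qquad V(t)=\max\Big\{W(t),\frac{M_0\,\varepsilon_C(t)}{1-\nu}\Big\}.
\]
Near $k^*$, $V$ is equivalent to $\|k-k^*\|_\infty$. We may take $T_0$ shorter than all travel times. On $[t_0,t_0+T_0]$ we then have $|\hat y|\le V(t_0)p$, so (\ref{linear}) gives
\[
|y|\le\big(\nu V(t_0)+M_0\varepsilon_C(t_0)\big)p\le V(t_0)p.
\]
By the maximum principle, $V$ does not increase. Hence Lemma \ref{lem:persist} applies forever if $V(0)$ is small, and $k^*$ is stable. If $\bar\tau$ exceeds all travel times, then $W(t+\bar\tau)\le\nu V(t)+M_0\varepsilon_C(t)$. Therefore $\lim V\le\nu\lim V$, and $V\to0$.

(ii) We first find a mode of nearly maximal growth, by the phase argument used for difference equations \cite{hale}. Let $\Delta(s)={\rm diag}(e^{-s\tau_a})$. There is $\gamma>0$ with $\rho(P\Delta(\gamma))=1$. By the Perron--Frobenius theorem, $\gamma$ is a zero of $\det(I-P\Delta(s))$. This entire function is not identically zero, as it tends to $1$ when $s\to+\infty$.

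Kronecker's theorem gives real numbers $\omega_n$ with $\Delta(i\omega_n)\to E$. By (\ref{sign}),
\[
\det\big(I-G\Delta(s+i\omega_n)\big)\to\det\big(I-P\Delta(s)\big)
\]
locally uniformly. Hurwitz's theorem now gives $\lambda$ with $\mu={\rm Re}\,\lambda>\gamma/2$ and $\zeta\ne0$ with $\zeta=G\Delta(\lambda)\zeta$. We take $\zeta$ real if $\lambda$ is real. Then $Y(t)={\rm Re}(\zeta e^{\lambda t})$ satisfies
\[
Y_a(t)=\sum_bG_{ab}Y_b(t-\tau_b).
\]
Since $2\mu>\gamma$, there are $p>0$ and $\nu<1$ with $P\Delta(2\mu)p\le\nu p$.

We next construct a nonlinear solution that follows this mode. Leave the C links unperturbed, so that $r=0$. Modify each $h_a$ outside a neighborhood of $0$ so that $X_ah_a'$ is Lipschitz, with values in $[\tau_a/2,2\tau_a]$. Then $\hat y_a(t)$ depends only on $y_a$ up to time $t-\tau_a/2$. Given $t_0$, put $y=Y$ for $t\le t_0$. For later times, determine $y$ from (\ref{transposed}) and $y=G\hat y$, in steps of length $\min_a\tau_a/2$. By regularity, this is a solution on the network for $t\ge t_0$, as long as $y$ stays small.

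We claim that there are $B$ and $t_1$, independent of $t_0$, such that
\begin{equation}\label{follow}
|y(t)-Y(t)|\le Be^{2\mu t}p\qquad\text{for }t\le t_1.
\end{equation}
We use induction over the steps, with constants $M_i$ independent of $B$, $t_0$, and $t_1$. If $Be^{\mu t_1}p\le1$, all values that influence $\hat y(t)$ are at most $M_1e^{\mu t}$ in size. Their travel times differ from $\tau_a$ by less than $M_2e^{\mu t}$. The local maximum principle and the bound $|Y'(s)|\le|\lambda\zeta|e^{\mu s}$ give
\[
|\hat y_a(t)-Y_a(t-\tau_a)|\le\big(M_3+\chi Be^{-2\mu\tau_a}p_a\big)e^{2\mu t},\qquad\chi=\exp(2\mu M_2e^{\mu t_1}).
\]
Multiplying by $P$, we obtain $|y(t)-Y(t)|\le(M_4+\chi\nu B)e^{2\mu t}p$. Take $B=2M_4/(1-\nu)$. Then take $t_1$ so negative that $\chi\nu\le(1+\nu)/2$ and the smallness requirements above hold. This proves (\ref{follow}).

Finally, fix $a$ and $t_2<t_1$ with $|Y_a(t_2)|=|\zeta_a|e^{\mu t_2}>2Bp_ae^{2\mu t_2}$. On a fixed interval around $t_2$, $|y_a|$ exceeds a positive constant independent of $t_0$. The initial perturbation is $O(e^{\mu t_0})$, which tends to zero as $t_0\to-\infty$. Thus $k^*$ is unstable. \eop

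\medskip
We give two examples. For the SOC-SUC state of the DM network, in which the congested link carries the proportion $\xi$, we have $\rho(P)^2=(1-\xi)/\xi$. This is the threshold found in \cite{jin2013}.

Now let a diverge feed three routes in the proportions $5:3:3$, and let the routes merge into a C link. The first route is one SOC link, the second is one SUC link, and the third consists of two SUC links. Each of the two closed wave paths has gain $-0.6$, so each Poincar\'e map by itself is stable. The signed iteration $y\mapsto Gy$ is stable as well, since the roots of $s^3+0.6s+0.6$ lie inside the unit circle. But $\rho(P)$ is the positive root of $s^3-0.6s-0.6$, which exceeds one. The state is therefore unstable for almost all lengths.

\section{Network structures that sustain oscillations}

We use two kinds of subnetworks, built from directed paths that meet only as described. A {\em $(DM)^n$ subnetwork}, $n\ge1$, has $n$ diverging and $n$ merging nodes. The $i$th diverging node has an access path from an origin, a {\em narrow} path to the $i$th merging node, and a {\em wide} path to the next merging node, cyclically. Each merging node has an exit path to a destination. A {\em beltway subnetwork} is a directed ring with an access path ending at a node $i$ and an exit path starting at a node $j$, possibly with $i=j$. The following lemma is proved in Appendix C.

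\begin{lemma}\label{lem:sub}
Every network with a loop contains a $(DM)^n$ subnetwork or a beltway subnetwork.
\end{lemma}

A solution on a subnetwork extends to the whole network. We leave the other links empty, and set the other origin demands and the turning proportions out of the subnetwork to zero.

\subsection{$(DM)^n$ networks}

Here the oscillation is that of \cite{jin2009,jin2013}, written as an exact solution. The last link of each narrow path has capacity $1$, the first link of each exit path has capacity $2$, and all other links have capacity $4$. Let $\delta=\sigma=5$, and let the proportion $2/5$ turn onto each narrow path. Wide links have priority $4$, and all others priority $1$.

Take triangular diagrams. Keep $k\ge k_c$ on the access and narrow paths, and $k\le k_c$ on the others. Then fluxes are transported without change along every path. Let $v_i$ be the out-flux of the $i$th narrow path. If all $v_i$ take values in $\{\frac12,1\}$, the node conditions hold provided that
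\[
v_{i+1}(t+T_i)=F(v_i(t)),\qquad F(v)=\min\{1,2-\tfrac32v\},
\]
where $T_i$ is the wave travel time from one merging node to the next. Indeed, the narrow and wide out-fluxes at a merge are $(1,\frac34)$ or $(\frac12,\frac32)$. In the first case neither link is queued. In the second the exit link is full, and (J2) reads $\frac12\ge\frac38$. Since $F$ exchanges $\frac12$ and $1$, we obtain a periodic solution by letting $v_1$ switch values at all multiples of $\sum_iT_i/n$.

For any diagrams with these capacities, there is also a regular stationary state, with flow-rate $4/5$ on SOC narrow paths and $6/5$ on SUC wide paths. Its gain matrix has a single cycle, with gain $(-3/2)^n$.

\subsection{Beltway networks}

Let all capacities be $3$, and let $\delta=1$ and $\sigma=3$. All access traffic turns onto the ring, and half of the ring traffic arriving at $j$ exits. Access links have priority $3$, and all others priority $1$. There is a stationary state in which the access and exit paths are SUC with flow-rate $1$. The ring is SOC, with flow-rate $2$ from $i$ to $j$ and $1$ from $j$ to $i$; if $i=j$, its flow-rate is $2$ throughout. A small wave travels backward around the ring with gain $2$ at $j$ and gain $1$ elsewhere. We show that shock waves can balance this amplification.

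\begin{lemma}\label{lem:belt}
If the diagrams are $C^2$ with $Q_a''<0$, this beltway has a nonconstant periodic solution for all link lengths.
\end{lemma}
{\em Proof}. On the ring, $h_a''=Q_a''/(Q_a')^3>0$ near $w=0$. Extend $h_a$ to the real line with $h_a''$ between two positive constants. By the Hopf--Lax formula \cite{dafermos}, equation (\ref{transposed}) sends a primitive $N$ of $y_a$ to the primitive $\min_s\{N(s)+L_a(t-\tau_a-s)\}$ of $\hat y_a$. Here $L_a(0)=L_a'(0)=0$, and $L_a''$ lies between two positive constants. Apart from the delay $\tau=\sum_a\tau_a$, one round trip from $j$ therefore acts by
\[
\Phi N(t)=2\min_s\{N(s)+L(t-s)\},
\]
where $L$ is the infimal convolution of the $L_a$. It satisfies $c_1t^2\le L(t)\le c_2t^2$ and $L''\le c_3$, for positive constants $c_1,c_2,c_3$.

Let $T=\tau/m$ for a positive integer $m$, and let $d(t)$ be the distance from $t$ to $T\mathbb Z$. Since $\min_s\{d(s)^2+(t-s)^2\}=d(t)^2/2$, we have
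\[
\Phi(c_1d^2)\ge c_1d^2,\qquad\Phi(c_2d^2)\le c_2d^2.
\]
The map $\Phi$ preserves order, so the iterates of $c_1d^2$ increase and stay below $c_2d^2$. They are $T$-periodic, with second derivatives at most $2c_3$, so their slopes are at most $2c_3T$ in size. Hence they converge uniformly to a fixed point $N$ with $c_1d^2\le N\le c_2d^2$. Its derivative $y$ is nonconstant, has period $T$, and is reproduced after each round trip.

For large $m$, $y$ is so small that the extensions of $h_a$ play no role and the node conditions hold. The access path is unperturbed. The exit path carries its small periodic in-flux downstream according to (\ref{transposed}). \eop

\medskip
With a second on-ramp, a beltway also has large oscillations that arise from a wide range of initial conditions. Consider a ring of links 1, 2, and 3, with triangular diagrams and equal priorities. Link 1, of capacity $2$, merges with an on-ramp into link 2. Link 2 merges with an on-ramp of capacity $1$ into link 3. One third of the traffic on link 3 continues to link 1, and the rest exits. All other capacities, demands, and supplies equal $10$.

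Keep $k\ge k_c$ on the ring and the on-ramps, and $k<k_c$ on the off-ramp. The junction rules give
\[
v_2=\max\{u_3/2,u_3-1\},\qquad v_1=\min\{2,u_2/2\},\qquad v_3=3u_1.
\]
Thus, for fluxes in $[0,6]$, we have the exact Poincar\'e map
\[
v_3(t+\tau)=F(v_3(t)),\qquad F(v)=\min\big\{6,\max\{\tfrac34v,\tfrac32(v-1)\}\big\}.
\]
Its iterates tend to $0$ for $v<3$ and to $6$ for $v>3$. Suppose that, during one round trip, $v_3$ is below $3$ for part of the time and above $3$ for the rest. Then traffic converges to a periodic alternation between standstill and flow-rate $6$. This network has no $(DM)^n$ subnetwork, since its only loop is directed.

\subsection{Classification of networks}

\begin{theorem}\label{thm:class}
For any network, the following are equivalent.

(a) The network has no loop.

(b) For all fundamental diagrams and parameters, every solution converges to a stationary state.

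(c) No choice of fundamental diagrams and parameters admits a nonconstant periodic solution.

In the setting of Section 4, they are also equivalent to the following.

(d) For almost all parameters, every stationary state is asymptotically stable.
\end{theorem}
{\em Proof}. Theorem \ref{thm:global} shows that (a) implies (b), and clearly (b) implies (c). Lemma \ref{lem:sub} and the constructions above show that (c) implies (a).

Without loops there is no gridlock. Also $P$ is nilpotent, because a wave path never turns back along the link on which it arrived. Thus (a) implies (d) by Theorem \ref{thm:local}.

Now suppose that there is a loop, and take the stationary state of Section 5.1 or 5.2. Regard the unused links as SUC with zero flow, and give them positive turning proportions and destination supplies. With the link types fixed, the flow-rates solve a linear system $q=Gq+{\rm const}$.

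The matrix $G$ is block triangular. The block of unused links has spectral radius below one, since each such link leads to the subnetwork or to a destination. The other block has a single cycle, with gain $(-3/2)^n$ or $2$. Hence $I-G$ is invertible and $\rho(P)>1$.

For all nearby positive parameters, the linear system therefore has a nearby solution. The strict capacity inequalities, (R1), (R2), and $\rho(P)>1$ persist. All origin flows are positive, so all flow-rates are positive by (J1). This is a regular stationary state, and it is unstable for almost all lengths. Thus (d) fails. \eop

\section{Conclusion}

We have shown that loops are exactly the structures that allow persistent oscillations in the kinematic wave model with fixed turning proportions. Without them, stationary analysis predicts the long-run flows from every initial condition, with the error bound (\ref{total}). With them, oscillations can occur, whether the loop is a $(DM)^n$ ring or a beltway. In networks of merges and diverges, local stability is generically decided by $\rho(P)$, which is computed from the turning proportions, the priorities, and the pattern of congested links.

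The assumption of fixed turning proportions cannot be dropped. Let two routes merge onto one link and later separate, with vehicles keeping their routes. Take triangular diagrams with capacities $4$. Let the first route have demand $1$ and three times the priority of the second. Let the second have a queue at the merge and destination supply $1$. Vehicles that enter the congested shared link at rate $q$ then leave it at rate $q/(q-1)$, and this is the entry rate of the vehicles $KX$ places behind them. Successive batches can thus enter at rates $3$ and $3/2$ forever. Here one link acts as a loop, since route information travels forward on it while waves travel backward.

Theorem \ref{thm:local} does not cover gridlocked states, junctions with several incoming and several outgoing links, or the exceptional parameters. It also does not say where an unstable perturbation eventually leads. These questions are left for further study.

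\section*{Appendix A. Proof of Lemma \ref{lem:density}}

Let the link settle at $q$; necessarily $0\le q\le C$. Since $Q=\min\{D,S\}$, Lemma \ref{lem:link} with $z=q$ bounds $\int_0^\infty(q-Q(k(x,t)))_+dt$ uniformly in $x$. Conservation bounds $\int_0^T(Q(k(x,t))-q)\,dt$ uniformly in $x$ and $T$. Hence $Q(k)-q$ is integrable on $(0,X)\times(0,\infty)$. For a test function $\phi$, the derivative
\[
\frac d{dt}\int k\phi\,dx=\int(Q(k)-q)\phi'\,dx
\]
is then integrable. So $k(\cdot,t)$ converges weakly to some $k^\infty$.

Let $t_n\to\infty$ and $k^n(x,t)=k(x,t_n+t)$ for $|t|<1$. The function $H=D-S$ is strictly increasing. Adding the inequalities (\ref{entropy}) with $\kappa=k_c$ gives
\[
\partial_t|k^n-k_c|-\partial_xH(k^n)\le0.
\]
Murat's lemma and the div-curl lemma \cite{dafermos} imply the following: for two uniformly bounded, weakly convergent sequences of planar vector fields with nonpositive divergences, the determinants converge weakly to the determinant of the limits. We apply this along subsequences to $(k^n,Q(k^n))$ and $(|k^n-k_c|,-H(k^n))$. Since $Q(k^n)\to q$ strongly, it follows that
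\[
(k^n-k^\infty)\big(H(k^n)-H(k^\infty)\big)\to0\quad\text{weakly}.
\]
This expression is nonnegative, so $k^n\to k^\infty$ in measure, and hence in $L^1$. Thus $k^\infty$ is a stationary entropy solution with flow-rate $q$.

Kruzhkov's inequality for two entropy solutions \cite{dafermos} gives, for $s<t$,
\[
\|k(\cdot,t)-k^\infty\|_1\le\|k(\cdot,s)-k^\infty\|_1+2C(t-s).
\]
Average over $s\in(t-\eta,t)$, let $t\to\infty$, and then let $\eta\to0$. This proves convergence in $L^1$.

Now let all links settle. Suppose that a link is queued in the limit, so that $q<C$. Average (\ref{defS}), with $z=C$, over an interval on which $k^\infty>k_c$. This gives
\[
(C-q)T-o(T)\le KX+\mathcal E+(C-q)\,\big|\{t\le T:\text{the link is queued}\}\big|.
\]
So the link is queued on a set of times of density one. Likewise, by (\ref{defD}), a link that is not full in the limit is not full on a set of density one.

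We can therefore choose times tending to infinity at which all these properties and the node conditions hold, and along which all boundary fluxes converge to the $q_a$. Along a subsequence, the links $b$ in (J2) are fixed, and they must be full in the limit. Passing to the limit gives (B), (J1), and (J2). \eop

\section*{Appendix B. Proofs of the lemmas in Section 4}

\noindent{\em Proof of Lemma \ref{lem:persist}}. Take $T_0=\min_aX_a/(3\,{\rm Lip}\,Q_a)$. By finite propagation speed, $|k-k^*|\le\varepsilon$ on the middle third of each link, so we can integrate (\ref{entropy}) over half-links.

Call a link end {\em receiving} if in $k^*$ it is an unqueued exit or a full entrance, and {\em emitting} otherwise. Call it {\em switched} at time $t$ if its status (queued or full) differs from that in $k^*$. Below, $\eta>0$ is a small fixed constant, and $\varepsilon$ is much smaller. We use two facts.

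(a) {\em A receiving end that is not switched has flux at least $q-O(\varepsilon)$. An emitting end that is switched has flux $C>q$.} At an exit, use (\ref{ent-}) with $\kappa=\min\{k^*-\varepsilon,k_c\}$. The entropy vanishes initially and at the midpoint, and its flux at the exit is nonnegative. So this flux vanishes, which means that the demand at the exit is at least $D(k^*-\varepsilon)$. Symmetrically, the supply at an entrance is at least $S(k^*+\varepsilon)$. This gives (a).

(b) {\em If a receiving end has flux at least $q+\eta$ whenever it is switched, then it is never switched, and its flux is $q+O(\varepsilon)$.} On a C link this follows from (a), as the flux cannot exceed $q$. At an SUC exit, use (\ref{ent+}) with $\kappa=k^*+\varepsilon$. By hypothesis, the entropy flux at the exit is nonnegative, and it is positive whenever the trace exceeds $\kappa$. As in (a), it must vanish. An SOC entrance is symmetric.

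At origins and destinations, (B), (R1), (a), and (b) show that no end is switched.

At a junction, take the receiving exits $c$ in increasing order of $q_c/\beta_c$. Suppose that $c$ is queued with $v_c<q_c+\eta$, and take $b$ from (J2). The earlier links have $v_a=q_a+O(\varepsilon)$ by induction. All other incoming links satisfy
\[
v_a\le\beta_av_c/\beta_c\le\beta_aq_c/\beta_c+O(\eta)\le q_a+O(\eta).
\]
If the junction has no queue in $k^*$, this gives $u_b\le q_b+O(\eta)<C_b$, contrary to (a). Otherwise, by (R2), the last inequality of the display has a fixed positive gap for each link queued in $k^*$. Then $u_b$ is below $q_b$ by a fixed amount, again contrary to (a). Hence (b) applies to every receiving exit. If the junction has no queue in $k^*$, (J1) and (a) now show that none of its ends is switched.

Otherwise, let $Z$ be the set of its queued links in $k^*$, and let $b$ be its full link. We claim that $u_b\ge q_b+\eta$ whenever some end at the junction is switched.
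\begin{itemize}
\item If some $a\in Z$ is not queued, then $v_a=C_a$. Every other $a'\in Z$ has $v_{a'}\ge q_{a'}$, by (a) if it is not queued and by (J2) if it is. The claim follows from (J1).
\item If an outgoing link $b'\ne b$ is full, then the junction is a diverge, and $u_b=q_bC_{b'}/q_{b'}$.
\item If neither happens, then $b$ is full by (J2), and no end is switched.
\end{itemize}
By (b), $u_b=q_b+O(\varepsilon)$ at almost all times, so no end is switched.

The node conditions now give fluxes $q+O(\varepsilon)$ at the emitting ends, on the same branch of $Q$ as $k^*$. Since $Q'(k^*)\ne0$ there, these traces are within $O(\varepsilon)$ of $k^*$. The traces at the receiving ends are within $\varepsilon$, by the proofs of (a) and (b). Finally, (\ref{entropy}) extends these bounds to the whole link. \eop

\medskip
\noindent{\em Proof of Lemma \ref{lem:generic}}. Suppose first that some flow-rate is zero. By (J1), all links upstream of that link have zero flow, including an origin link. By (B), this origin link is full, and hence at jam density. By (B) and (J2), every jammed link is followed by another jammed link. So the state is gridlocked, and we may assume that all flow-rates are positive.

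Let there be $m$ origins. Every link leads to a destination, so the turning matrix has spectral radius below one. Thus (J1) makes all flow-rates linear functions of the $m$ origin flows. We call each of the following equations a {\em tie}: $q_a=C_a$, $q_a=\delta_a$, $q_a=\sigma_a$, and $\beta_c=\beta_aq_c/q_a$. In the last one, $a$ is a chosen maximizer of $q_a/\beta_a$ at a merge, and $c$ is another incoming link.

Each tie expresses a different parameter as a smooth function of the origin flows and the remaining parameters. So, outside a null set, no stationary state has more than $m$ ties. By Sard's theorem, outside a further null set, only countably many flow vectors have exactly $m$ ties.

Let $n_C$ and $n_Z$ count the C and ZS links. Let $n_O$ count the origin links that are not full, and $n_D$ the queued destination links. Let $F_j$ and $Z_j$ count the full outgoing and queued incoming links of junction $j$. Summing $\one_{\rm full}-\one_{\rm queued}$ by links and by nodes gives
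\[
n_C+n_O+n_D+\sum_j(Z_j-F_j)_+=m+n_Z+\sum_j(F_j-Z_j)_+.
\]
By (J2), $Z_j>F_j$ occurs only at a merge with $F_j=1$, where the queued links give $Z_j-1$ ties. Hence the left side counts distinct ties and is at most $m$. It follows that $n_Z=0$, that $F_j\le Z_j$ for all $j$, and that there are exactly these $m$ ties. Since $\min\{F_j,Z_j\}\le1$ at a merge or diverge, these statements give regularity.

Regular states do not depend on the lengths, and there are countably many of them. So their travel times are rationally independent for almost all lengths.

It remains to exclude $\rho(P)=1$. Fix one of the finitely many patterns of link types, and a nonzero irreducible diagonal block of $P$. Its Perron root is analytic in $(\xi,\beta)$. If the block has only SUC links, it is a principal submatrix of the transposed turning matrix, and the root is below one.

Otherwise, take a simple cycle of the block through an SOC link. This cycle passes a diverge that has a queue and at least two outgoing links. Indeed, either it turns from an SOC link into an SUC link, or it runs backward around a directed cycle, which must have an exit. It passes this diverge only once, since all gains there start from the one full link $b$. Its gain is therefore unbounded as $\xi_{ab}\to0$. So the Perron root is not constant, and it equals one only on a null set. \eop

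\section*{Appendix C. Proof of Lemma \ref{lem:sub}}

Suppose first that there is a directed cycle, and consider its strongly connected component. Some simple path from an origin to a destination meets this component. Let $j$ be its last node in the component. If $j$ is its only node there, take any simple directed cycle through $j$. Otherwise, take a shortest directed path from $j$ to an earlier node of the path. In both cases we obtain a beltway subnetwork.

Now suppose that there is no directed cycle. On any path from an origin to a destination, let $j$ be the first node that has several incoming links or is the destination. Let $i$ be the last node before $j$ that has several outgoing links or is the origin. Each node between $i$ and $j$ has one incoming and one outgoing link. Delete the links from $i$ to $j$.

Every remaining link still lies on a path from an origin to a destination, and the number of independent loops drops by at most one. Repeating this, we reach a network with exactly one loop. This loop consists of $2n$ directed paths of alternating orientation. Extend its $n$ diverging nodes backward to origins, and its $n$ merging nodes forward to destinations. These paths cannot meet each other or return to the loop, since that would create a second loop. We obtain a $(DM)^n$ subnetwork. \eop

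\begin{thebibliography}{99}

\bibitem{bertsekas} Bertsekas, D., Gallager, R., 1992. Data Networks, 2nd edition. Prentice Hall.

\bibitem{coogan2015} Coogan, S., Arcak, M., 2015. A compartmental model for traffic networks and its dynamical behavior. IEEE Transactions on Automatic Control 60, 2698--2703. arXiv:1409.6354.

\bibitem{coogan2016} Coogan, S., Arcak, M., 2016. Stability of traffic flow networks with a polytree topology. Automatica 66, 246--253.

\bibitem{coron} Coron, J.-M., Nguyen, H.-M., 2015. Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: Sharp conditions through an approach via time-delay systems. SIAM Journal on Mathematical Analysis 47, 2220--2240.

\bibitem{dafermos} Dafermos, C. M., 2016. Hyperbolic Conservation Laws in Continuum Physics, 4th edition. Springer.

\bibitem{daganzo1995} Daganzo, C. F., 1995. The cell transmission model, part II: Network traffic. Transportation Research Part B 29, 79--93.

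\bibitem{daganzo1996} Daganzo, C. F., 1996. The nature of freeway gridlock and how to prevent it. Proceedings of the 13th International Symposium on Transportation and Traffic Theory, 629--646.

\bibitem{gomes} Gomes, G., Horowitz, R., Kurzhanskiy, A. A., Varaiya, P., Kwon, J., 2008. Behavior of the cell transmission model and effectiveness of ramp metering. Transportation Research Part C 16, 485--513.

\bibitem{hale} Hale, J. K., Verduyn Lunel, S. M., 1993. Introduction to Functional Differential Equations. Springer.

\bibitem{jin2009} Jin, W.-L., 2009. Asymptotic traffic dynamics arising in diverge-merge networks with two intermediate links. Transportation Research Part B 43, 575--595.

\bibitem{jin2012} Jin, W.-L., 2012. The traffic statics problem in a road network. Transportation Research Part B 46, 1360--1373.

\bibitem{jinlqm} Jin, W.-L., 2012. A link queue model of network traffic flow. arXiv:1209.2361.

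\bibitem{jin2013} Jin, W.-L., 2013. Stability and bifurcation in network traffic flow: A Poincar\'e map approach. arXiv:1307.7671.

\bibitem{jin2015ltm} Jin, W.-L., 2015. Continuous formulations and analytical properties of the link transmission model. Transportation Research Part B 74, 88--103. arXiv:1405.7080.

\bibitem{jin2015} Jin, W.-L., 2015. On the existence of stationary states in general road networks. Transportation Research Part B 81, 917--929.

\bibitem{jin2017} Jin, W.-L., 2017. On the stability of stationary states in general road networks. Transportation Research Part B 98, 42--61.

\bibitem{li} Li, T.-T., 1994. Global Classical Solutions for Quasilinear Hyperbolic Systems. Masson and Wiley.

\bibitem{panov} Panov, E. Yu., 2007. Existence of strong traces for quasi-solutions of multidimensional conservation laws. Journal of Hyperbolic Differential Equations 4, 729--770.

\bibitem{senge} Senge, S., 2026. LAIF: Autoresearch for the rest of us. arXiv:2612.01141, Section 10.40.1.

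\bibitem{tampere} Tamp\`ere, C. M. J., Corthout, R., Cattrysse, D., Immers, L. H., 2011. A generic class of first order node models for dynamic macroscopic simulation of traffic flows. Transportation Research Part B 45, 289--309.

\end{thebibliography}

\end{document}
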